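\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cB}{\mathcal B}

\title[Fisher information and arbitrary angular kernels]{Improved inequalities on the sphere and decay of the Fisher information for the Boltzmann equation with an arbitrary angular kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fisher information is nonincreasing along the space homogeneous Boltzmann equation in dimension three for collision kernels such that $|r\,\partial_rB|\le2\sqrt3\,B$, whatever their dependence on the deflection angle. This covers all soft potentials, down to the Coulomb exponent. The result follows from an improved inequality of logarithmic Sobolev type for even functions on the sphere. That inequality holds angle by angle in every dimension $d\ge3$, and is obtained from a nonlinear flow and spectral estimates.
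\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $d\ge3$ and $\theta\in[0,\pi]$. We write $\langle\cdot\rangle_\theta$ for the rotation invariant average over the pairs $(\sigma,\sigma')\in\Sp\times\Sp$ such that $\sigma\cdot\sigma'=\cos\theta$. A prime on a function means that it is evaluated at $\sigma'$. Let $L=\sigma\wedge\nabla$ be the operator with components $L_{ij}=\sigma_i\partial_j-\sigma_j\partial_i$, $i<j$. The subject of this paper is the inequality
\begin{equation}\label{Ineq}
\Lambda\,\mathsf e_\theta\le\mathsf i_\theta
\end{equation}
for positive \emph{even} functions $F$ on $\Sp$, where
\[
\mathsf e_\theta:=\Big\langle\frac{(F'-F)^2}{F'+F}\Big\rangle_\theta\,,\qquad
\mathsf i_\theta:=\frac14\,\Big\langle(F'+F)\,\big|(L\log F)'-L\log F\big|^2\Big\rangle_\theta\,.
\]
We look for a constant $\Lambda$ that does not depend on $\theta$. As $\theta\to0$, \eqref{Ineq} turns into the integrated $\Gamma_2$ criterion of D.~Bakry and M.~\'Emery \cite{BE},
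\begin{equation}\label{Gamma2}
\Lambda\int_{\Sp}F\,|\nabla\log F|^2\,d\sigma\le\int_{\Sp}F\,\big(|\nabla^2\log F|^2+(d-2)\,|\nabla\log F|^2\big)\,d\sigma\,.
\end{equation}

The motivation comes from kinetic theory. For $v,v_*\in\R^d$, set $z=v+v_*$ and $v-v_*=r\,\sigma$ with $r=|v-v_*|$. A collision keeps $z$ and $r$ and replaces $\sigma$ by $\sigma'$. The space homogeneous Boltzmann equation is
\begin{equation}\label{Boltzmann}
\partial_tf=Q(f):=\int_{\R^d}\cB(f\otimes f)\,dv_*\,,\qquad
\cB F:=\int_{\Sp}B(r,\sigma\cdot\sigma')\,(F'-F)\,d\sigma'\,.
\end{equation}
If $B$ is singular, one integrates first over $\{\sigma':\sigma\cdot\sigma'=\cos\theta\}$ and then over $\theta$. The kernel $B\ge0$ is measurable, and we assume that, for some $\gamma\ge0$,
\begin{equation}\label{H1}
B(r_1,\cos\theta)\le\max\Big\{\frac{r_1}{r_2},\frac{r_2}{r_1}\Big\}^\gamma B(r_2,\cos\theta)\qquad\forall\,r_1,r_2>0\,,\ \theta\in(0,\pi)\,.
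\end{equation}
This is the integrated form of $|r\,\partial_rB|\le\gamma\,B$. In the angular variable we only impose the usual condition that gives a meaning to $Q$,
\begin{equation}\label{H2}
\mathsf M(1)<\infty\,,\qquad\text{where}\quad\mathsf M(r):=\int_{\Sp}B(r,\cos\theta)\,\sin^2\theta\,d\sigma'\,.
\end{equation}
The question is whether the \emph{Fisher information} $I(f):=4\int|\nabla\sqrt f|^2$ decreases along \eqref{Boltzmann}. A positive answer gives a bound in $\mathrm L^3(\R^3)$ that is uniform in time, which is the decisive estimate against blow-up for very soft potentials. In dimension three, the relevant powers of $r$ go from $r$ (hard spheres) to $r^{-3}$ (Coulomb). One therefore wants to reach $\gamma=3$.

Here is what is known. Monotonicity was discovered by H.~P.~McKean \cite{McKean} for Kac's model. For $\gamma=0$ it was proved by G.~Toscani \cite{Toscani} when $d=2$ and by C.~Villani \cite{Villani98} in any dimension. N.~Guillen and L.~Silvestre \cite{GS} treated the Landau equation, Coulomb case included, by lifting it to $\R^{2d}$ and reducing the question to \eqref{Gamma2}. S.~Ji \cite{Ji} showed that \eqref{Gamma2} holds for even functions with $\Lambda=d+3-\frac1{d-1}$. Related improvements under antipodal symmetry can be found in \cite{DEL}.

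The closest work is that of C.~Imbert, L.~Silvestre and C.~Villani \cite{ISV}; see also the lecture notes \cite{Villani25}. For $B=\alpha(r)\,b(\cos\theta)$, they prove monotonicity when $\gamma\le2\sqrt{\Lambda_b}$, where $\Lambda_b$ is the best constant in \eqref{Ineq} after both sides have been integrated against $b$. They show that $\Lambda_b\ge d-2$ for every $b$, and that $\Lambda_b\ge d$ if $b$ is constant or is a superposition of heat kernels. Other kernels, among them those of the inverse power laws, are reached through a two-sided comparison with these special ones, the comparison constants being evaluated numerically. They deduce the existence of global smooth solutions for very soft potentials.

For an \emph{arbitrary} angular kernel in dimension three, these results give $\gamma\le2$, so that the very soft potentials are left out. To our knowledge the range $2<\gamma\le3$ has remained open. Our purpose is to settle it. The constant needed in \eqref{Ineq} is $9/4$, and we shall obtain $3$.

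The method has a point in common with the work of J.~Dolbeault, M.~J.~Esteban, M.~Kowalczyk and M.~Loss \cite{DEKL}. These authors improve an inequality on the sphere by keeping the remainder that the Bakry--\'Emery argument discards. They bound it from below by lower order quantities, using a nonlinear flow and a free parameter. Our proof also keeps a remainder, and takes four steps.

\smallskip\noindent 1) We split $\mathsf i_\theta$ into a curvature term, which is responsible for the constant $d-2$, and a remainder. Both are averages over great circles, so the problem becomes one-dimensional (Section~\ref{Sec:Circles}).

\smallskip\noindent 2) The remainder alone does not control $\mathsf e_\theta$. This is why no positive constant works for all kernels when $d=2$, see \cite{ISV,Villani25}. It does, however, control a quadratic form in $\sqrt F$ with no definite sign. This follows from the interpolation inequality on the circle with exponent $p=-2$, which is known and which we reprove with the flow of \cite{DEKL} (Section~\ref{Sec:Flow}).

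\smallskip\noindent 3) The quadratic form depends on free parameters, subject to a discriminant condition. We choose them so that the form yields a gain at low frequencies, while its negative part is absorbed by the curvature term. This is enough for small angles, and for all angles in large dimensions (Sections~\ref{Sec:Small} and~\ref{Sec:Proof}).

\smallskip\noindent 4) For large angles in dimension three we use, in addition, a nonlinear upper bound on $\mathsf e_\theta$ (Section~\ref{Sec:Large}).

\smallskip We do not claim that the constants are optimal. For the inverse power laws in dimension three, the numerical values of \cite{ISV} are larger than ours. The point is that ours hold at each single angle. The kernel may then vanish on large sets, it need not be a product, and no numerical computation is involved.

To state the results, let
\[
\Lambda_d:=\min\Big\{\tfrac32\,(d-1)\,,\;d+2\Big\}\,.
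\]
Thus $\Lambda_3=3$, $\Lambda_d>d$ if $d\ge4$, and $\Lambda_d=d+2$ if $d\ge7$.

\begin{theorem}\label{Thm:Sphere}
Let $d\ge3$. For every $\theta\in[0,\pi]$ and every positive even function $F\in C^1(\Sp)$, we have
\[
\Lambda_d\,\mathsf e_\theta\le\mathsf i_\theta\,.
\]
In particular $\Lambda_b\ge\Lambda_d$ for every angular kernel $b$.
\end{theorem}

For a nonnegative function $F$ on $\R^{2d}$, define
\[
\mathcal D(F):=\int_{\R^{2d}}\int_{\Sp}\frac{B(r,\sigma\cdot\sigma')}{r^2}\,\frac{(F'-F)^2}{F'+F}\,d\sigma'\,dv\,dv_*\,,
\]
with the convention $0/0=0$. We denote by $\mathcal S(\R^d)$ the Schwartz space.

\begin{theorem}\label{Thm:Fisher}
Let $d\ge3$ and let $B$ satisfy \eqref{H1} and \eqref{H2} with $\gamma\le2\sqrt{\Lambda_d}$. For $d=3$ this means $\gamma\le2\sqrt3$.
\begin{enumerate}
\item[(i)] Every nonnegative solution $f\in C^1([t_1,t_2];\mathcal S(\R^d))$ of \eqref{Boltzmann} satisfies
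\[
I\big(f(t_2)\big)+\frac{4\,\Lambda_d-\gamma^2}2\int_{t_1}^{t_2}\mathcal D\big(f(t)\otimes f(t)\big)\,dt\le I\big(f(t_1)\big)\,.
\]
\item[(ii)] If $B$ is bounded, then $t\mapsto I(f(t))$ is nonincreasing for every initial probability density with finite Fisher information.
\end{enumerate}
\end{theorem}

When $d=3$ or $d=4$, the theorem applies to all kernels $r^\nu\,b(\cos\theta)$ with $|\nu|\le d$ that satisfy \eqref{H2}, with or without angular cut-off. When $d=3$ it also applies to the screened Rutherford kernel $B=r\,\big(1+r^2\sin^2(\theta/2)\big)^{-2}$, which is not a product and for which $r\,\partial_r\log B$ takes all values in $(-3,1)$.

Since \eqref{H1} is stable under truncation, we also obtain a result for singular kernels and rough data.

\begin{corollary}\label{Cor:Weak}
Let $d=3$. Assume \eqref{H1} and \eqref{H2} with $\gamma\le2\sqrt3$, and that $\mathsf M(r)\to0$ as $r\to\infty$. Let $f_0$ be a probability density with finite energy and finite Fisher information. Then there is a curve of probability densities $f\in C([0,\infty);\mathrm L^1(\R^3))$, with bounded energy, such that
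\begin{equation}\label{Weak}
\int\big(f(t)-f_0\big)\,\psi\,dv=\frac12\int_0^t\!\!\iint(f\otimes f)\;\cB\big[\psi(v)+\psi(v_*)\big]\,dv\,dv_*\,dt'
\end{equation}
for all $\psi\in C_c^\infty(\R^3)$, and $I(f(t))\le I(f_0)$ for all $t\ge0$. In particular $f$ is bounded in $\mathrm L^3(\R^3)$, uniformly in time.
\end{corollary}

Finally, $\Lambda_d$ has the right growth in the dimension.

\begin{proposition}\label{Prop:Asymptotic}
Let $\Lambda_d^\star$ be the largest constant for which \eqref{Ineq} holds for all $\theta$ and all positive even $F\in C^1(\Sp)$. Then $\Lambda_d^\star/\Lambda_d\to1$ as $d\to\infty$.
\end{proposition}

\section{Great circles and a one-dimensional inequality}\label{Sec:Circles}

In proving Theorem~\ref{Thm:Sphere} we may assume, by approximation, that $F$ is smooth. Since $F$ and $L\log F$ are even, the change $\sigma'\mapsto-\sigma'$ shows that $\mathsf e_\theta$ and $\mathsf i_\theta$ are invariant under $\theta\mapsto\pi-\theta$. Both vanish at $\theta=0$. From now on we take
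\[
\theta\in(0,\pi/2]\,,\qquad s:=\sin\theta\,,\qquad c:=\cos\theta\,.
\]

For $\pi$-periodic functions of $x\in\R$, the symbol $\int$ denotes the mean value over a period, and subscripts denote derivatives. Given a smooth positive $\pi$-periodic function $g$, set
\[
\tilde g:=g(\cdot+\theta)\,,\qquad w:=\tilde g-g\,,\qquad\rho:=\sqrt{g\,\tilde g}\,,\qquad u:=\log(\tilde g/g)\,,
\]
and
\[
T:=\int\frac{(\tilde g^2-g^2)^2}{\tilde g^2+g^2}\,,\qquad E:=\int\rho^2\,u_x^2\,,\qquad K:=\int g_x^2\,.
\]
We study the inequality
\begin{equation}\label{Circle}
\Lambda\,T\le2\,E+2\,k\,s^2K\,,
\end{equation}
in which $k\ge0$ is a real parameter. The last term is the curvature term, and $2E$ is the remainder.

\begin{lemma}\label{Lem:Reduction}
If \eqref{Circle} holds for all $g$ with $k=d-2$, then \eqref{Ineq} holds on $\Sp$ with the same $\Lambda$ and $\theta$.
\end{lemma}

\begin{proof}
Let $(e_1,e_2)$ be a uniformly distributed orthonormal pair in $\R^d$, and let $\mathbb E$ be the corresponding expectation. Put $\sigma(x)=\cos x\,e_1+\sin x\,e_2$. For each $x$, the pair $(\sigma,\sigma')=(\sigma(x),\sigma(x+\theta))$ has the law that defines $\langle\cdot\rangle_\theta$. The function $g(x)=\sqrt{F(\sigma(x))}$ is $\pi$-periodic, and $\mathsf e_\theta=\mathbb E\,T$.

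Let $a$ and $a'$ be the components orthogonal to $\mathrm{span}(e_1,e_2)$ of $\nabla\log\sqrt F$ at $\sigma$ and $\sigma'$. Then
\[
L\log\sqrt F=\frac{g_x}g\;e_1\wedge e_2+\sigma\wedge a\,,
\]
and similarly at $\sigma'$. Hence
\[
\tfrac14\,\big|(L\log F)'-L\log F\big|^2=u_x^2+|a|^2+|a'|^2-2\,c\;a\cdot a'\ge u_x^2+s^2\max\{|a|^2,|a'|^2\}\,.
\]
Without the term $u_x^2$, this is the curvature estimate of \cite{ISV}. Since $F+F'\ge2\rho^2$, we get
\[
\mathsf i_\theta\ge2\,\mathbb E\,E+s^2\,\mathbb E\big(F\,|a|^2+F'\,|a'|^2\big)\,.
\]
Conditionally on $\sigma(x)$, the vector $\sigma_x(x)$ is uniform among the unit tangent vectors. Therefore
\[
\mathbb E\,g_x^2=\tfrac1{d-1}\,\mathbb E\,|\nabla\sqrt F|^2\qquad\text{and}\qquad\mathbb E\big(F\,|a|^2\big)=\tfrac{d-2}{d-1}\,\mathbb E\,|\nabla\sqrt F|^2\,.
\]
The same holds at $\sigma'$, so $\mathsf i_\theta\ge\mathbb E\big(2E+2\,(d-2)\,s^2K\big)$.
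\end{proof}

Write $g=\sum_{n\in\Z}\hat g_n\,e^{2inx}$. Odd frequencies are absent because $F$ is even. We shall use the auxiliary quantities
\[
R:=\int\rho_x^2\,,\quad M:=\int g_x\,\tilde g_x\,,\quad J:=\int(\tilde g\,g_x-g\,\tilde g_x)\,,\quad W:=\int w^2\,,\quad H:=\sum_{n\neq0}\frac{|\hat w_n|^2}{4\,n^2}\,.
\]

\begin{lemma}\label{Lem:Identities}
We have
\begin{equation}\label{Identities}
R=M+\tfrac14\,E\,,\qquad J=-\int\rho^2\,u_x\,,\qquad T=W+\int\frac{w^2}{\cosh u}\,.
\end{equation}
With $S_n:=\sin(n\theta)$ and $C_n:=\cos(n\theta)$,
\begin{equation}\label{Fourier}
\begin{gathered}
K=4\sum n^2\,|\hat g_n|^2\,,\qquad M=4\sum n^2\,(C_n^2-S_n^2)\,|\hat g_n|^2\,,\\
J=8\sum n\,S_n\,C_n\,|\hat g_n|^2\,,\qquad W=4\sum S_n^2\,|\hat g_n|^2\,,\qquad H=\sum_{n\ne0}\frac{S_n^2}{n^2}\,|\hat g_n|^2\,.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{Basic}
T\le2\,W\le2\,s^2K\,.
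\end{equation}
\end{lemma}

\begin{proof}
Substituting $g=\rho\,e^{-u/2}$ and $\tilde g=\rho\,e^{u/2}$ gives \eqref{Identities}. The Fourier coefficients of $\tilde g$ are $e^{2in\theta}\hat g_n$, so \eqref{Fourier} is Parseval's identity. Then \eqref{Basic} follows from $\cosh u\ge1$ and $|S_n|\le|n|\,s$.
\end{proof}

By \eqref{Basic}, Inequality \eqref{Circle} holds with $\Lambda=k$. This is the known constant $d-2$, and any improvement has to come from $E$.

\section{A nonlinear flow and the remainder term}\label{Sec:Flow}

\subsection{The exponent $p=-2$}

In \cite{DEKL}, the function entering an interpolation inequality with exponent $p$ is written as $h^\beta$. On the circle, $h$ then evolves by
\[
h_t=h^{2-2\beta}\Big(h_{xx}+\big(\beta\,(p-2)+1\big)\,\frac{h_x^2}h\Big)\,.
\]
The dissipation of the deficit contains $\int h_x^4/h^2$ with the coefficient
\[
(p-2)\,\beta^2+\tfrac23\,(4-p)\,\beta-1\,.
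\]
We need $p=-2$, which lies outside the range studied in \cite{DEKL}. The coefficient is then $-(2\beta-1)^2$, and this singles out $\beta=1/2$.

The resulting inequality is due to P.~Exner, E.~M.~Harrell and M.~Loss \cite{EHL}; see also \cite{DELL}. We claim no novelty for it and include the short proof.

\begin{lemma}\label{Lem:Interpolation}
Every smooth positive $\pi$-periodic function $\rho$ satisfies
\[
\int\rho^2-\Big(\int\rho^{-2}\Big)^{-1}\le\int\rho_x^2\,.
\]
\end{lemma}

\begin{proof}
Solve $h_t=h\,h_{xx}-h_x^2$ with $h(0)=\rho^2$. Equivalently, $(1/h)_t=(\log(1/h))_{xx}$. By the maximum principle $h$ stays between $\min\rho^2$ and $\max\rho^2$. The equation is therefore uniformly parabolic, and the solution is smooth and global \cite{LSU}.

The mean of $1/h$ is conserved, $\frac d{dt}\int h=-2\int h_x^2$, and
\[
\frac d{dt}\int\frac{h_x^2}h=\int\Big(\frac{h_x^2}{h^2}-\frac{2\,h_{xx}}h\Big)\big(h\,h_{xx}-h_x^2\big)=-2\int h_{xx}^2+\int\Big(\frac{h_x^3}h\Big)_x=-2\int h_{xx}^2\,.
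\]
Hence the deficit $\delta(t):=\frac14\int h_x^2/h-\int h+(\int1/h)^{-1}$ satisfies
\[
\frac{d\delta}{dt}=-\frac12\int\big(h_{xx}^2-4\,h_x^2\big)\le0\,,
\]
by Wirtinger's inequality for the period $\pi$. Since $2\int_0^\infty(\int h_x^2)\,dt\le\int\rho^2$, we have $\int h_x^2\to0$ along some sequence of times. Along that sequence the oscillation of $h$ tends to $0$, and so does $\delta$. Thus $\delta(0)\ge0$.
\end{proof}

\subsection{A lower bound with free parameters}

The next estimate is similar to the way a phase is eliminated in \cite{DELL}.

\begin{lemma}\label{Lem:Remainder}
We have $J^2\le E\,R$.
\end{lemma}

\begin{proof}
Let $\kappa=(\int\rho^{-2})^{-1}$. Since $u$ is periodic, \eqref{Identities} gives $J=-\int(\rho-\kappa/\rho)\,\rho\,u_x$. By Lemma~\ref{Lem:Interpolation},
\[
\int(\rho-\kappa/\rho)^2=\int\rho^2-\kappa\le R\,.
\]
The Cauchy--Schwarz inequality concludes the proof.
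\end{proof}

Because $R=M+E/4$, this bounds $E$ from below in terms of $J$ and $M$, which are quadratic in $g$. We call a triple of real numbers $(\tau,\varepsilon,\eta)$ \emph{admissible} if
\begin{equation}\label{Admissible}
A_1:=2-\Big(\frac\tau2+\varepsilon\Big)s^2\ge0\,,\qquad A_2:=2\,\tau-\frac\varepsilon2\ge0\,,\qquad\eta^2\le A_1A_2\,.
\end{equation}

\begin{proposition}\label{Prop:Spectral}
If $(\tau,\varepsilon,\eta)$ is admissible, then
\[
2\,E+2\,k\,s^2K\ge\varepsilon\,s^2\big(E+\tfrac12\,R\big)+8\sum_{n\in\Z}m_n\,|\hat g_n|^2\,,
\]
where
\[
m_n:=(k-\tau)\,n^2s^2\,C_n^2+2\,\eta\,n\,s\,S_n\,C_n+(k+\tau)\,n^2s^2\,S_n^2\,.
\]
\end{proposition}

\begin{proof}
The first identity in \eqref{Identities} gives
\[
2\,E=A_1\,E+A_2\,s^2R+\varepsilon\,s^2\big(E+\tfrac12\,R\big)-2\,\tau\,s^2M\,.
\]
By \eqref{Admissible} and Lemma~\ref{Lem:Remainder}, $A_1E+A_2\,s^2R\ge2\,\eta\,s\,J$. It remains to insert \eqref{Fourier} in $2\,\eta\,s\,J-2\,\tau\,s^2M+2\,k\,s^2K$.
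\end{proof}

Note that $m_0=0$ and $m_{-n}=m_n$. We shall always take $\tau\le k$, so that $m_n\ge0$ whenever $S_n=0$. A lower bound on $m_n$ by a multiple of $S_n^2$ therefore only has to be checked for $n\ge1$ with $S_n\ne0$. For such $n$ we set
\begin{equation}\label{NX}
N:=n\,\sin\theta\,,\qquad X:=N\cot(n\theta)\,,
\end{equation}
so that
\begin{equation}\label{Multiplier}
\frac{m_n}{S_n^2}=(k-\tau)\,X^2+2\,\eta\,X+(k+\tau)\,N^2\,.
\end{equation}
The elementary lower bounds that we need for this expression are proved in Appendix~\ref{Sec:Appendix}.

\section{Improved inequalities in the range $\theta\in(0,\pi/6]$}\label{Sec:Small}

This section and the next one deal with $k=1$, which corresponds to $d=3$.

\begin{proposition}\label{Prop:Small}
If $0<\theta\le\pi/6$, then \eqref{Circle} holds with $k=1$ and $\Lambda=3$.
\end{proposition}

\begin{proof}
Take
\[
\tau=\frac12\,,\qquad\varepsilon=0\,,\qquad\eta=\frac{7\,s}{5\,\theta}\,.
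\]
Then $A_1=2-s^2/4$ and $A_2=1$. The classical inequality $1/\sin^2\theta\ge1/\theta^2+1/3$ gives
\[
\eta^2\le2\,s^2/\theta^2\le2-\tfrac23\,s^2\le A_1A_2\,,
\]
so the triple is admissible.

With $y=n\theta$ and $Y=y\cot y$, we have $N=s\,y/\theta$ and $X=s\,Y/\theta$. By \eqref{Multiplier} and Lemma~\ref{Lem:A1},
\[
\frac{m_n}{S_n^2}=\frac{s^2}{10\,\theta^2}\,\big(5\,Y^2+28\,Y+15\,y^2\big)\ge\frac{33}{10}\,\frac{s^2}{\theta^2}\ge\frac{33}{10}\cdot\frac9{\pi^2}>3\,.
\]
Here we used $s/\theta\ge3/\pi$ and $\pi^2<9.9$. Proposition~\ref{Prop:Spectral}, \eqref{Fourier} and \eqref{Basic} now give $2E+2s^2K\ge6\,W\ge3\,T$.
\end{proof}

\section{Improved inequalities in the range $\theta\in[\pi/6,\pi/2]$}\label{Sec:Large}

The bound $T\le2W$ loses a factor close to $2$ where $|u|$ is large. For large angles this loss is too costly, and we replace the bound by the following one.

\begin{lemma}\label{Lem:Nonlinear}
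We have $T\le W+\sqrt{H\,\big(E+\frac12\,R\big)}$.
\end{lemma}

\begin{proof}
Let $q:=w/\cosh u$. Since $w=2\,\rho\sinh(u/2)$, we have $q=\rho\,\phi(u)$ with
\[
\phi(u):=\frac{2\sinh(u/2)}{\cosh u}\,.
\]
Using $2\sinh^2(u/2)=\cosh u-1$, one finds
\[
1-2\,\phi^2=\Big(\frac{2-\cosh u}{\cosh u}\Big)^2\,,\qquad\phi_u=\frac{\cosh(u/2)}{\cosh u}\cdot\frac{2-\cosh u}{\cosh u}\,.
\]
Hence $2\,\phi^2+\phi_u^2\le1$, and the Cauchy--Schwarz inequality gives
\[
q_x^2=(\phi\,\rho_x+\phi_u\,\rho\,u_x)^2\le\tfrac12\,\rho_x^2+\rho^2u_x^2\,.
\]
Since $\hat w_0=0$, \eqref{Identities} and Parseval's identity yield
\[
T-W=\int w\,q\le\sqrt H\,\Big(\int q_x^2\Big)^{1/2}\le\sqrt{H\,\big(E+\tfrac12\,R\big)}\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:Large}
If $\pi/6\le\theta\le\pi/2$, then \eqref{Circle} holds with $k=1$ and $\Lambda=3$.
\end{proposition}

\begin{proof}
Take
\[
\tau=\frac34\,,\qquad\varepsilon=\frac98\,,\qquad\eta=\frac54\,c\,.
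\]
Then $A_1=2-\frac32s^2\ge2c^2$ and $A_2=\frac{15}{16}$. Thus $A_1A_2\ge\frac{30}{16}\,c^2\ge\eta^2$, and the triple is admissible. By \eqref{Multiplier} and Lemma~\ref{Lem:A2},
\[
8\,m_n=2\,\big(X^2+10\,c\,X+7\,N^2\big)\,S_n^2\ge12\,S_n^2+\frac2{s^2}\,\frac{S_n^2}{n^2}\,.
\]
Proposition~\ref{Prop:Spectral} and \eqref{Fourier} then give
\[
2\,E+2\,s^2K\ge3\,W+\frac98\,s^2\big(E+\tfrac12\,R\big)+\frac2{s^2}\,H\ge3\,W+3\,\sqrt{H\,\big(E+\tfrac12\,R\big)}\,.
\]
By Lemma~\ref{Lem:Nonlinear}, the right-hand side is at least $3\,T$.
\end{proof}

\section{Higher dimensions: Proof of Theorem~\ref{Thm:Sphere}}\label{Sec:Proof}

\subsection{The case $k=5$ and interpolation in $k$}

\begin{proposition}\label{Prop:Five}
For every $\theta\in(0,\pi/2]$, Inequality \eqref{Circle} holds with $k=5$ and $\Lambda=9$.
\end{proposition}

\begin{proof}
Take $\tau=4$, $\varepsilon=0$ and $\eta=4c$. Then $A_1=2c^2$, $A_2=8$ and $\eta^2=A_1A_2$. By \eqref{Multiplier} and Lemma~\ref{Lem:A3},
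\[
m_n=\big(X^2+8\,c\,X+9\,N^2\big)\,S_n^2\ge9\,S_n^2\,.
\]
Hence $2E+10\,s^2K\ge18\,W\ge9\,T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sphere}]
By Propositions~\ref{Prop:Small}, \ref{Prop:Large} and \ref{Prop:Five}, Inequality \eqref{Circle} holds for all $\theta\in(0,\pi/2]$ with $(k,\Lambda)=(1,3)$ and with $(k,\Lambda)=(5,9)$. Convex combinations give $\Lambda=\frac32(k+1)$ for $1\le k\le5$. For $k>5$, adding $(k-5)$ times \eqref{Basic} to the case $k=5$ gives $\Lambda=k+4$. For $k=d-2$ these values equal $\Lambda_d$, and Lemma~\ref{Lem:Reduction} completes the proof.
\end{proof}

Testing with $g=1+\epsilon\cos2x$ and letting $\epsilon\to0$ shows that \eqref{Circle} requires $\Lambda\le k+4$. The one-dimensional inequality is thus sharp for $k\ge5$, at every angle.

\subsection{The grazing limit}

\begin{proof}[Proof of Proposition~\ref{Prop:Asymptotic}]
Let $F$ be smooth and $\ell=\log F$. The derivative of $\sigma\wedge\nabla\ell$ in a unit tangent direction $e$ is $e\wedge\nabla\ell+\sigma\wedge(\nabla^2\ell)\,e$. Summing the squares over an orthonormal basis gives $(d-2)\,|\nabla\ell|^2+|\nabla^2\ell|^2$. Dividing \eqref{Ineq} by $\theta^2$ and letting $\theta\to0$, we obtain \eqref{Gamma2} with $\Lambda=\Lambda_d^\star$.

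Take $\ell=U(y)$ with $y=\sqrt d\,\sigma_1$ and $U(y)=\log\cosh(a\,y)$, for a fixed $a>0$. Then
\[
|\nabla\ell|^2=(d-y^2)\,U_y^2\,,\qquad|\nabla^2\ell|^2=\big((d-y^2)\,U_{yy}-y\,U_y\big)^2+(d-2)\,y^2\,U_y^2\,.
\]
As $d\to\infty$, the density of $y$ converges to that of the standard Gaussian measure $\mu$, and it is bounded by $C\,e^{-y^2/4}$ for $d\ge6$. By dominated convergence,
\[
\limsup_{d\to\infty}\frac{\Lambda_d^\star}d\le1+\frac{\int_\R e^U\,U_{yy}^2\,d\mu}{\int_\R e^U\,U_y^2\,d\mu}\le1+\frac{a^2}{e^{a^2/2}-1}\,.
\]
The last step uses $e^UU_{yy}^2\le a^4$ and $e^UU_y^2\ge a^2(\cosh(ay)-1)$. We let $a\to\infty$ and recall that $d\le\Lambda_d\le\Lambda_d^\star$.
\end{proof}

\subsection{An open problem}

We have just seen that $\Lambda_d^\star$ is at most the optimal constant in \eqref{Gamma2} for even functions. Are the two constants equal when $d\ge3$? This would mean that grazing collisions are the least favourable ones for \eqref{Ineq}.

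\section{The Fisher information along the Boltzmann flow}\label{Sec:Boltzmann}

The passage from the sphere to the Boltzmann equation uses the lifting argument of \cite{GS,ISV}. We give it in full because our kernels need not be products and our solutions need not be bounded from below. Throughout this section $B$ satisfies the assumptions of Theorem~\ref{Thm:Fisher}. We recall that $I$ is convex, homogeneous of degree one, and lower semicontinuous on $\mathrm L^1$.

\subsection{The lifted operator}

A function on $\R^{2d}$ is called \emph{symmetric} if it is invariant under the exchange of $v$ and $v_*$, that is, if it is even in $\sigma$. Let $G_m:=(1+|v|^2+|v_*|^2)^{-m/2}$ for $m\ge0$. This function does not depend on $\sigma$.

Suppose that $F\in C^2(\R^{2d})$ is symmetric, and that $F$, $\nabla F$ and $\nabla^2F$ are $O(G_m)$. Write $y=r\sigma$. Along a great circle $x\mapsto\sigma(x)$,
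\[
F_{xx}=r^2\,\nabla_y^2F(\sigma_x,\sigma_x)-r\,\sigma\cdot\nabla_yF\,.
\]
This is $O(r^2G_m)$, because $\nabla_yF$ vanishes at $y=0$. By Taylor's formula and evenness, the mean of $F'-F$ over $\{\sigma':\sigma\cdot\sigma'=\cos\theta\}$ is $O(r^2\sin^2\theta\;G_m)$. Hence
\begin{equation}\label{Bound}
|\cB F|\le C\,r^2\,\mathsf M(r)\,G_m\,,\qquad\text{with}\quad\mathsf M(r)\le\mathsf M(1)\,\max\{r,1/r\}^\gamma\,.
\end{equation}
We fix $m>2d+2+\gamma$ and write $G=G_m$. Since $\gamma\le2\sqrt{d+2}<d+2$, the bound \eqref{Bound} is then integrable on $\R^{2d}$.

We call a kernel \emph{regular} if it is smooth in $r$ and if $(r\,\partial_r)^jB$ is bounded for $j=0,1,2$. Let $\zeta$ be a smooth probability density supported in $[-1,1]$ and define
\[
B_n(r,\cos\theta):=\int_\R\min\big\{B(r\,e^{t/n},\cos\theta),\,n\big\}\,\zeta(t)\,dt\,.
\]
Each $B_n$ is regular and satisfies \eqref{H1} with the same $\gamma$. Moreover
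\begin{equation}\label{Approx}
e^{-\gamma/n}\min\{B,n\}\le B_n\le e^{\gamma/n}\min\{B,n\}\,.
\end{equation}
We denote by $\cB_n$ the corresponding operator. For $F$ as above, $\cB_nF$ satisfies \eqref{Bound} uniformly in $n$, and converges pointwise to $\cB F$ on $\{r>0\}$ by dominated convergence in $\theta$.

\begin{proposition}\label{Prop:Lifted}
Assume that $B$ is regular. Let $F\in C^1(\R^{2d})$ be symmetric, with $0<F\le C\,G$ and $\nabla\log F$ bounded. Then $\ell=\log F$ satisfies
\[
\mathcal J(F):=\int_{\R^{2d}}\big(2\,\nabla\ell\cdot\nabla\cB F-|\nabla\ell|^2\,\cB F\big)\,dv\,dv_*\le-\,(4\,\Lambda_d-\gamma^2)\,\mathcal D(F)\,.
\]
\end{proposition}

\begin{proof}
The function $\cB F$ is $C^1$ on $\{r>0\}$, with gradient $O\big((1+1/r)\,G\big)$. All integrals below converge absolutely. In the variables $(z,r,\sigma)$,
\[
|\nabla\ell|^2=2\,\big(|\nabla_z\ell|^2+|\partial_r\ell|^2+r^{-2}|L\ell|^2\big)\,.
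\]
The fields $\partial_{z_i}$ and $r^{-1}L_{ij}$ commute with $\cB$. Let $Z$ be one of them and put $\xi=Z\ell$. Symmetrizing in $(\sigma,\sigma')$ at fixed $(z,r)$, we get
\[
\int_{\Sp}\big(2\,\xi\,\cB(F\,\xi)-\xi^2\,\cB F\big)\,d\sigma=-\frac12\iint B\,(F'+F)\,(\xi'-\xi)^2\,d\sigma\,d\sigma'\,.
\]
For $Z=\partial_r$ the derivative also falls on the kernel. This adds the term
\[
2\iint\partial_rB\;\xi\,(F'-F)\,d\sigma\,d\sigma'=-\iint\partial_rB\;(\xi'-\xi)\,(F'-F)\,d\sigma\,d\sigma'\,.
\]
Since $|\partial_rB|\le\gamma B/r$, we have pointwise
\[
-\,B\,(F'+F)\,(\xi'-\xi)^2-2\,\partial_rB\,(\xi'-\xi)\,(F'-F)\le\gamma^2\,\frac B{r^2}\,\frac{(F'-F)^2}{F'+F}\,.
\]
Dropping the nonpositive contribution of $\nabla_z$, we arrive at
\[
\mathcal J(F)\le\gamma^2\,\mathcal D(F)-\int_{\R^{2d}}\int_{\Sp}\frac B{r^2}\,(F'+F)\,\big|(L\ell)'-L\ell\big|^2\,d\sigma'\,dv\,dv_*\,.
\]
By Theorem~\ref{Thm:Sphere}, applied for each $(z,r,\theta)$, the last integral is at least $4\,\Lambda_d\,\mathcal D(F)$.
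\end{proof}

\subsection{Smooth solutions}

\begin{proof}[Proof of Theorem~\ref{Thm:Fisher} (i)]
Let $\omega(v)=(1+|v|^2)^{-m/2}$. For $0<\epsilon\le1$, set
\[
f_\epsilon:=f+\epsilon\,\omega\,,\qquad F_\epsilon:=f_\epsilon\otimes f_\epsilon\,,\qquad\psi_\epsilon:=\frac{|\nabla f_\epsilon|^2}{f_\epsilon^2}-\frac{2\,\Delta f_\epsilon}{f_\epsilon}\,.
\]
For fixed $\epsilon$, the first and second derivatives of $\log f_\epsilon$ are bounded. We have $\frac d{dt}I(f_\epsilon)=\int\psi_\epsilon\,Q(f)\,dv$ and
\[
\psi_\epsilon(v)+\psi_\epsilon(v_*)=-\,2\,\Delta\log F_\epsilon-|\nabla\log F_\epsilon|^2\,.
\]
If $B$ is regular, an integration by parts gives $\int\psi_\epsilon\,Q(f_\epsilon)\,dv=\frac12\,\mathcal J(F_\epsilon)$. There is no contribution from $\{r=0\}$, since $\cB F_\epsilon=O(G)$ and this set has codimension $d\ge3$. By Proposition~\ref{Prop:Lifted},
\begin{equation}\label{Dissipation}
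\int\psi_\epsilon\,Q(f_\epsilon)\,dv\le-\tfrac12\,(4\,\Lambda_d-\gamma^2)\,\mathcal D(F_\epsilon)\,.
\end{equation}
For a general $B$ we apply this to $B_n$ and let $n\to\infty$. The left-hand side converges by \eqref{Bound}, and Fatou's lemma handles the right-hand side. So \eqref{Dissipation} holds for $B$.

Next, $Q(f_\epsilon)-Q(f)=\epsilon\,q_1+\epsilon^2q_2$, where $q_1$ and $q_2$ do not depend on $\epsilon$ and belong to $\mathrm L^1([t_1,t_2]\times\R^d)$ by \eqref{Bound}. We claim that $\epsilon\,\psi_\epsilon$ is uniformly bounded and tends to $0$ almost everywhere.

Since $f\ge0$, Taylor's formula gives
\[
|\nabla f(v)|^2\le\tfrac94\,f(v)\sup_{|v'-v|\le1}\big(f+|\nabla^2f|\big)(v')\le C\,f(v)\,\omega(v)\,.
\]
Hence $|\nabla f_\epsilon|^2\le C\,f_\epsilon\,\omega$, and also $|\Delta f_\epsilon|\le C\,\omega$. It follows that $|\psi_\epsilon|\le C\,\omega/f_\epsilon\le C/\epsilon$, and that $\epsilon\,\psi_\epsilon\to0$ wherever $f>0$. Almost everywhere on $\{f=0\}$ we have $\nabla f=0$ and $\Delta f=0$, so $\psi_\epsilon$ does not depend on $\epsilon$ there. This proves the claim.

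By dominated convergence and \eqref{Dissipation},
\[
I\big(f_\epsilon(t_2)\big)+\frac{4\,\Lambda_d-\gamma^2}2\int_{t_1}^{t_2}\mathcal D(F_\epsilon)\,dt\le I\big(f_\epsilon(t_1)\big)+o(1)\qquad\text{as }\epsilon\to0\,.
\]
We conclude using $I(f_\epsilon)\le I(f)+\epsilon\,I(\omega)$, the lower semicontinuity of $I$, and Fatou's lemma.
\end{proof}

\subsection{Bounded kernels and weak solutions}

If $B$ is bounded, $Q$ is Lipschitz on bounded subsets of $\mathrm L^1$. For each initial probability density, \eqref{Boltzmann} then has a unique global solution in $\mathrm L^1$. It is nonnegative and conserves the mass, and also the energy when this is finite \cite{Arkeryd}.

\begin{proof}[Proof of Theorem~\ref{Thm:Fisher} (ii)]
The operator $\cB$ is bounded on $\mathrm L^1(\R^{2d})$, and $e^{t\cB}$ preserves positivity, mass and symmetry.

\medskip\noindent\textbf{First step: the linear flow.} We show that
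\begin{equation}\label{Linear}
I\big(e^{t\cB}F\big)\le I(F)
\end{equation}
for every symmetric $F\ge0$ with $\sqrt F\in\mathrm H^1(\R^{2d})$. By \eqref{Approx}, $\cB_n\to\cB$ in operator norm. By lower semicontinuity we may therefore assume that $B$ is regular.

Suppose first that $F=\varphi^2+\epsilon\,G$, with $\epsilon>0$ and $\varphi\in C_c^\infty(\{r>0\})$ symmetric. Then $e^{t\cB}F=e^{t\cB}\varphi^2+\epsilon\,G$. For any $A>1$, $\cB$ is bounded on the space of $C^1$ functions supported in $\{|z|\le A,\ 1/A\le r\le A\}$. Hence $\frac d{dt}I(e^{t\cB}F)=\mathcal J(e^{t\cB}F)$, which is nonpositive by Proposition~\ref{Prop:Lifted}.

In general, $\sqrt F$ is a limit in $\mathrm H^1$ of such functions $\varphi$, because $\{r=0\}$ has zero capacity. Since $I(\varphi^2+\epsilon\,G)\le4\int|\nabla\varphi|^2+\epsilon\,I(G)$, lower semicontinuity gives \eqref{Linear}.

\medskip\noindent\textbf{Second step: the nonlinear flow.} For a probability density $f$ and $h>0$, let
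\[
P_hf:=\int_{\R^d}e^{h\cB}(f\otimes f)\,dv_*\,.
\]
By the Cauchy--Schwarz inequality, the marginal of a symmetric density $F$ has Fisher information at most $\frac12I(F)$. Together with \eqref{Linear} and $I(f\otimes f)=2\,I(f)$, this gives $I(P_hf)\le I(f)$.

Moreover $\|P_hf-f-h\,Q(f)\|_{\mathrm L^1}\le C\,h^2$, uniformly over probability densities. As $Q$ is Lipschitz on this set, the usual error estimate for Euler's scheme shows that $(P_{t/n})^nf(t_0)\to f(t_0+t)$ in $\mathrm L^1$. Hence $I(f(t_0+t))\le I(f(t_0))$ for all $t_0,t\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Weak}]
Let $f_n$ solve \eqref{Boltzmann} with kernel $B_n$ and initial datum $f_0$. Mass and energy are conserved, and $I(f_n(t))\le I(f_0)$ by Theorem~\ref{Thm:Fisher} (ii). By Rellich's theorem, all the $f_n(t)$ lie in a fixed compact subset of $\mathrm L^1(\R^3)$. Hardy's inequality and the energy bound give
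\begin{equation}\label{Moments}
\iint\big(r^{-2}+r^2\big)\,f_n(t)\otimes f_n(t)\,dv\,dv_*\le C\,.
\end{equation}

Let $\psi\in C_c^\infty(\R^3)$ and $\Psi=\psi(v)+\psi(v_*)$. By \eqref{Bound} with $m=0$, we have $|\cB_n\Psi|\le C\,r^2\,\mathsf M(r)$. This bound is locally bounded on $(0,\infty)$. It is $o(r^{-2})$ as $r\to0$, since $\gamma<4$, and it is $o(r^2)$ as $r\to\infty$.

By \eqref{Moments}, the functions $t\mapsto\int f_n(t)\,\psi\,dv$ are thus uniformly Lipschitz. Along a subsequence, $f_n(t)\to f(t)$ in $\mathrm L^1$ for every $t$, and $f$ is continuous with values in $\mathrm L^1$. The bounds on the energy and on $I$ pass to the limit.

It remains to pass to the limit in \eqref{Weak}. On $\{1/A\le r\le A\}$, the functions $\cB_n\Psi$ are uniformly bounded and converge pointwise to $\cB\Psi$. By \eqref{Moments}, the contribution of the complement tends to $0$ as $A\to\infty$, uniformly in $n$ and $t$. This proves \eqref{Weak}. The bound in $\mathrm L^3$ is Sobolev's inequality for $\sqrt f$.
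\end{proof}

\appendix

\section{Lower bounds for the multipliers}\label{Sec:Appendix}

\begin{lemma}\label{Lem:A1}
If $y>0$, $\sin y\ne0$ and $Y=y\cot y$, then $5\,Y^2+28\,Y+15\,y^2\ge33$.
\end{lemma}

\begin{proof}
With $D=1-Y$, the claim is that $P:=15\,y^2-38\,D+5\,D^2$ is nonnegative. This is clear for $y\ge\pi$, since $38\,D-5\,D^2\le361/5<15\,\pi^2$.

On $(0,\pi)$ we have $D>0$ and $y\,D_y=y^2-D+D^2$. As $y\to0$, $D\sim y^2/3$, so $P>0$ near $0$. At a zero of $P$,
\[
y^2=\tfrac1{15}\,D\,(38-5D)\qquad\text{and}\qquad y\,D_y=\tfrac1{15}\,D\,(23+10D)\,.
\]
At such a point,
\[
y\,P_y=30\,y^2-(38-10D)\,y\,D_y=\tfrac1{15}\,D\,\big((10D-15)^2+41\big)>0\,.
\]
This is impossible at a first zero, so $P>0$ on $(0,\pi)$.
\end{proof}

In the next two lemmas, $n\ge1$ is an integer with $\sin(n\theta)\ne0$, and $N$, $X$ are given by \eqref{NX}.

\begin{lemma}\label{Lem:A2}
If $\pi/6\le\theta\le\pi/2$, then $X^2+10\,c\,X+7\,N^2\ge6+N^{-2}$.
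\end{lemma}

\begin{proof}
Here $s^2\ge1/4$ and $c^2\le3/4$. If $n=1$, then $X=c$ and $N=s$, and the difference of the two sides is $c^2\,(4-s^{-2})\ge0$. If $n\ge2$, then $N\ge1$, and it suffices to show that
\[
P:=X^2+10\,c\,X+7\,(N^2-1)\ge0\,.
\]
We use $X^2+10\,c\,X\ge-25\,c^2$ in the last two of the following cases.
\begin{itemize}
\item If $n=2$, then $c\,X=\cos2\theta=1-2s^2$, and $P\ge3+8s^2$.
\item If $n=3$ and $s^2\le4/11$, then $X=-3\,c\,\frac{4s^2-1}{3-4s^2}\ge-\frac{15}{17}\,c\ge-c$. Hence $P\ge-\frac{30}4+\frac{35}4>0$.
\item If $n=3$ and $s^2\ge4/11$, then $P\ge-25\,c^2+63\,s^2-7=88\,s^2-32\ge0$.
\item If $n\ge4$, then $N\ge2$ and $P\ge-\frac{75}4+21>0$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{Lem:A3}
If $0<\theta\le\pi/2$, then $X^2+8\,c\,X+9\,N^2\ge9$.
\end{lemma}

\begin{proof}
Let $P:=X^2+8\,c\,X+9\,(N^2-1)$. If $n\theta\le\pi/2$, then $0\le X\le c$, because $y\cot y$ decreases on $(0,\pi/2]$. Hence
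\[
P\ge9\,(X^2+N^2-1)=9\,\Big(\frac{n^2\sin^2\theta}{\sin^2(n\theta)}-1\Big)\ge0\,.
\]
Otherwise $n\ge2$. In that case, $n\theta\ge\alpha$ with $\alpha\in(0,\pi]$ implies $N\ge n\sin(\alpha/n)\ge2\sin(\alpha/2)$.
\begin{itemize}
\item If $\pi/2<n\theta\le2\pi/3$, then $N\ge\sqrt2$ and $X\ge-N/\sqrt3$. Hence $P\ge9N^2-5N-9>0$.
\item If $n\theta>2\pi/3$, then $N\ge\sqrt3$ and $P\ge-16\,c^2+18>0$.\qedhere
\end{itemize}
\end{proof}

\end{document}
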